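\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Successive Approximation and Rigidity of $\ell$-adic Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Lei Fu, conjectured by Katz, asserts that an irreducible rigid lisse
$\Ql$-sheaf on a smooth affine curve over an algebraically closed field is
cohomologically rigid. We give a short proof which uses neither deformation rings nor
rigid analytic geometry. A cocycle that is a coboundary on each inertia group defines
representations modulo high powers of $\ell$. Successive approximation turns them into
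$\ell$-adic representations with the given determinant and local monodromy. A comparison
of traces then shows that the cocycle is a coboundary.

\noindent {\bf Key words:} rigid local system, $\ell$-adic sheaf, lifting of Galois
representations.

\noindent {\bf Mathematics Subject Classification:} 14F20, 14D15.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and $\ell$ is a
prime invertible in $k$. We fix a smooth connected projective curve $X$ of genus $g$ over
$k$ and a nonempty finite set $S$ of closed points of $X$. We write $j:X-S\hookrightarrow X$
for the inclusion, and $\eta_s$ for the generic point of the strict henselization of $X$
at $s\in S$. Two lisse $\Ql$-sheaves on $X-S$ have the \emph{same local monodromy} if their
restrictions to $\eta_s$ are isomorphic for every $s\in S$. A lisse sheaf $\mathcal F$ is
\emph{physically rigid} if its local monodromy determines it up to isomorphism. It is
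\emph{rigid} if the lisse sheaves with the same determinant and the same local monodromy
as $\mathcal F$ fall into finitely many isomorphism classes. The trace zero part of
$\mathcal End(\mathcal F)$ is denoted by $\mathcal End^{(0)}(\mathcal F)$.

For $X=\mathbb P^1$ and $\mathcal F$ irreducible, Katz \cite[5.0.2]{K} deduces physical
rigidity from the vanishing of $H^1(X,j_*\mathcal End(\mathcal F))$. The converse is due to
Katz \cite[1.1.2]{K} for complex local systems, and to Bloch and Esnault \cite{BE} for
connections. For $\ell$-adic sheaves it is contained in the following theorem of Fu
\cite[Theorem 0.1]{F2}, of which we give a new proof.

\begin{theorem}[L. Fu]\label{main}
Every irreducible rigid lisse $\Ql$-sheaf $\mathcal F$ on $X-S$ satisfies
$$H^1(X,j_*\mathcal End^{(0)}(\mathcal F))=0\quad\hbox{and}\quad
\dim H^1(X,j_*\mathcal End(\mathcal F))=2g.$$
\end{theorem}

The only earlier proof we know is that of \cite{F2}. It constructs a universal framed
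deformation ring, passes to its rigid analytic generic fiber, and identifies the completed
local rings of this fiber with deformation rings in characteristic $0$. It then bounds the
dimension of the fiber by means of a lemma of Deligne on integral conjugation and a lemma
of Xie, whose proof uses Berkovich spaces and Baire's theorem.

We use none of these steps. We treat one cohomology class at a time, and construct a
sequence of representations approaching the given one from the direction of that class.
The point is that the obstructions to lifting lie in the coinvariants of the adjoint
lattice, which are killed by a fixed power $q$ of $\ell$. So a solution modulo $q^n$ can be
improved to a solution modulo $q^{n+1}$, if we preserve it only modulo $q^{n-1}$.

This bounded loss of precision is the classical device of Hensel's lemma. For Galois
representations it appears in the relative deformation theory of Fakhruddin, Khare and
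Patrikis \cite{FKP}; see also Ray \cite[Proposition 3.5]{R} for a version without local
conditions. We measure the obstruction by lifting globally and then comparing on the
inertia groups. This is taken from Fu (\cite[\S 2]{F1}, \cite[\S 2]{F2}), who builds on
Mazur \cite{M}. Our last step is a special case of a theorem of Carayol \cite{C}. The
contribution of this paper is the observation that these ideas suffice, with no parameter
space and no dimension count.

The proof of Theorem \ref{main} is in \S 1, and its two lemmas are proved in \S 2 and
\S 3. For completeness we first recall how the theorem yields a criterion for rigidity.
The argument is that of \cite[Corollary 0.2]{F2} and \cite[1.3.1]{K}, and is not used later.

\begin{corollary}
An irreducible lisse $\Ql$-sheaf $\mathcal F$ on $X-S$ is rigid exactly when
$H^1(X,j_*\mathcal End(\mathcal F))$ has dimension $2g$.
\end{corollary}

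\begin{proof}
One direction is Theorem \ref{main}. Assume that the dimension is $2g$, and let $r$ be the
rank of $\mathcal F$. If $g=0$, apply \cite[5.0.2]{K}. In general, Schur's lemma,
Poincar\'e duality and the Grothendieck--Ogg--Shafarevich formula give
$$2-2g=\chi(X,j_*\mathcal End(\mathcal F))
=(2-2g)r^2-\sum_{s\in S}\mathrm{Art}_s(\mathcal End(\mathcal F)),$$
where the Artin conductors $\mathrm{Art}_s$ are nonnegative. If $g\geq 2$, this forces
$r=1$, so $\mathcal F$ is rigid. If $g=1$, the conductors vanish, so the local monodromy of
$\mathcal F$ is scalar. Let $\mathcal G$ have the same determinant and local monodromy as
$\mathcal F$. Then $\mathcal Hom(\mathcal F,\mathcal G)$ extends to a lisse sheaf on $X$,
which has a lisse subsheaf $\mathcal L$ of rank $1$ because $\pi_1(X)$ is abelian. The
resulting nonzero map $\mathcal F\otimes j^*\mathcal L\to\mathcal G$ is an isomorphism by
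irreducibility and equality of ranks. Taking determinants shows that
$\mathcal L^{\otimes r}$ is trivial. As $H^1(X,\mathbb Z/r)$ is finite, there are finitely
many such $\mathcal L$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Here we deduce the theorem from Lemmas \ref{lift} and \ref{trace} below.

Let $\Pi$ be the \'etale fundamental group of $X-S$, and let
$I_s=\mathrm{Gal}(\bar\eta_s/\eta_s)$. Restriction to $I_s$ is taken along a fixed choice of
the natural homomorphism $I_s\to\Pi$. All representations and cochains are continuous. The
sheaf $\mathcal F$ comes from a representation
$$\rho:\Pi\to\GL_r(\mathcal O),$$
where $\mathcal O$ is the ring of integers of a finite extension $E$ of $\mathbb Q_\ell$,
and $\rho$ is absolutely irreducible over $E$. We also write $\rho$ for its reductions.

Let $L$ be the module of trace zero matrices in $M_r(\mathcal O)$, with the action
$\sigma x=\rho(\sigma)x\rho(\sigma)^{-1}$ of $\Pi$. The representation $L\otimes E$ has no
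nonzero invariants by Schur's lemma, and it is self-dual under the trace form. So its
coinvariants vanish, and the module of coinvariants $L_\Pi$ is finite. We fix a power $q>1$
of $\ell$ such that
$$qL_\Pi=0.$$
Since $\Tr:M_r(\mathcal O)\to\mathcal O$ is surjective, $L/q^d$ is the module of trace zero
matrices over $\mathcal O/q^d$. We need three standard facts.

\medskip
(A) \emph{For every finite $\Pi$-module $M$ of $\ell$-power order, we have $H^2(\Pi,M)=0$,
and there is an exact sequence, functorial in $M$,}
$$H^1(\Pi,M)\to\bigoplus_{s\in S}H^1(I_s,M)\to M_\Pi.$$
Indeed, the Hochschild--Serre spectral sequence identifies $H^1(\Pi,M)$ with $H^1(X-S,M)$
and embeds $H^2(\Pi,M)$ in $H^2(X-S,M)$. The last group is zero because $X-S$ is an affine
curve \cite[XIV 3.2]{SGA4}. The sequence is part of the long exact sequence attached to
$j_!M\to Rj_*M$. Its last term is $H^2_c(X-S,M)$, which Poincar\'e duality
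\cite[XVIII 3.2]{SGA4} identifies with $M_\Pi$ once a generator of $\mathbb Z_\ell(1)$ is fixed.

\medskip
(B) \emph{There is an isomorphism}
$$H^1(X,j_*\mathcal End^{(0)}(\mathcal F))\cong
\ker\Big(H^1(\Pi,L)\to\bigoplus_{s\in S}H^1(I_s,L)\Big)\otimes_{\mathcal O}\Ql.$$
This is the exact sequence of low degree terms of the Leray spectral sequence for $j$,
written in terms of group cohomology. See for example \cite[Lemmas 1.6 and 1.8]{F1}.

\medskip
(C) \emph{Let $1\leq d\leq m$, let $\Gamma$ be $\Pi$ or $I_s$, and let
$\tau:\Gamma\to\GL_r(\mathcal O/q^{m+d})$ be a representation congruent to $\rho$ modulo
$q^d$. The representations over $\mathcal O/q^{m+d}$ which are congruent to $\tau$ modulo
$q^m$ and have determinant $\det\tau$ are exactly the maps $(1+q^mc)\tau$, where
$c:\Gamma\to L/q^d$ is a $1$-cocycle. If $c$ is a coboundary, then $(1+q^mc)\tau$ is
conjugate to $\tau$.}

\smallskip\noindent
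This follows from the identities below, which hold because $q^{2m}=0$ in $\mathcal O/q^{m+d}$:
\begin{align*}
\det(1+q^mx)&=1+q^m\Tr x,\\
(1+q^mx)\tau(\sigma)(1+q^my)&=\big(1+q^m(x+\sigma y)\big)\tau(\sigma).
\end{align*}

Let $R$ be $\mathcal O$, or $\mathcal O/q^n$ with $n\geq 2$. We call a representation
$\tau:\Pi\to\GL_r(R)$ \emph{admissible} if $\tau\equiv\rho\bmod q^2$, if
$\det\tau=\det\rho$, and if $\tau|_{I_s}$ is conjugate to $\rho|_{I_s}$ under $\GL_r(R)$ for
every $s\in S$.

\begin{lemma}\label{lift}
Let $n\geq 3$. Every admissible representation over $\mathcal O/q^n$ is congruent modulo
$q^{n-1}$ to an admissible representation over $\mathcal O$.
\end{lemma}

\begin{lemma}[H. Carayol]\label{trace}
Let $c:\Pi\to L\otimes E$ be a $1$-cocycle with $\Tr(c(\sigma)\rho(\sigma))=0$ for all
$\sigma\in\Pi$. Then $c$ is a coboundary.
\end{lemma}

Lemma \ref{lift} is proved in \S 2. Lemma \ref{trace} is \cite[Th\'eor\`eme 1]{C} for the
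ring of dual numbers over $E$, and we recall its proof in \S 3.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c:\Pi\to L$ be a $1$-cocycle whose restriction to each $I_s$ is a coboundary. Let
$m\geq 2$. By (C) with $d=m$, the map $(1+q^mc)\rho$ is an admissible representation over
$\mathcal O/q^{2m}$. By Lemma \ref{lift}, it is congruent modulo $q^{2m-1}$ to an admissible
representation $\rho_m$ over $\mathcal O$. Thus, as functions on $\Pi$,
$$\Tr\rho_m\equiv\Tr\rho+q^m\Tr(c\rho)\pmod{q^{2m-1}}.\eqno(1.1)$$
Each $\rho_m$ defines a lisse $\Ql$-sheaf with the same determinant and local monodromy as
$\mathcal F$. Since $\mathcal F$ is rigid, the functions $\Tr\rho_m$ form a finite set. They
converge to $\Tr\rho$ by (1.1), so $\Tr\rho_m=\Tr\rho$ for all large $m$. Now (1.1) shows
that $\Tr(c\rho)$ is divisible by $q^{m-1}$ for all large $m$, so it is zero. By Lemma
\ref{trace}, the class of $c$ in $H^1(\Pi,L)$ is torsion. Hence (B) gives
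$H^1(X,j_*\mathcal End^{(0)}(\mathcal F))=0$.

The second assertion follows, because
$j_*\mathcal End(\mathcal F)=j_*\mathcal End^{(0)}(\mathcal F)\oplus\Ql$ and
$H^1(X,\Ql)$ has dimension $2g$.
\end{proof}

\begin{remark}
Rigidity is used only to know that $\Tr\rho$ is isolated among the traces of admissible
representations over the one ring $\mathcal O$. The argument allows wild ramification, a
reducible residual representation, and a rank divisible by $\ell$. Fu notes in
\cite[Remark 1.7]{F2} that Schlessinger's criteria fail for unframed deformations with
fixed determinant and local monodromy. This causes no trouble here, since no functor has
to be represented.
\end{remark}

\section{Proof of Lemma \ref{lift}}

Let $\tau$ be admissible over $\mathcal O/q^n$, with $n\geq 3$. We first construct an
admissible $\tau'$ over $\mathcal O/q^{n+1}$ such that $\tau'\equiv\tau\bmod q^{n-1}$.

Lift $\tau$ to a continuous map $t:\Pi\to\GL_r(\mathcal O/q^{n+1})$, and rescale the first
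row of each $t(\sigma)$ so that $\det t=\det\rho$. The formula
$t(\sigma)t(\sigma')=(1+q^nz(\sigma,\sigma'))\,t(\sigma\sigma')$
defines a $2$-cocycle $z$ with values in $L/q$. By (A), we can write
$z(\sigma,\sigma')=f(\sigma)+\sigma f(\sigma')-f(\sigma\sigma')$ for a cochain
$f:\Pi\to L/q$. Then $\tilde\tau=(1-q^nf)t$ is a representation which lifts $\tau$ and has
determinant $\det\rho$.

It remains to correct the local monodromy of $\tilde\tau$. For each $s\in S$, lift a matrix
conjugating $\rho|_{I_s}$ to $\tau|_{I_s}$. This gives a conjugate $\theta_s$ of
$\rho|_{I_s}$ over $\mathcal O/q^{n+1}$ which lifts $\tau|_{I_s}$. By (C) with
$(m,d)=(n,1)$, we have
$$\theta_s=(1+q^nb_s)\,\tilde\tau|_{I_s}$$
for a $1$-cocycle $b_s:I_s\to L/q$. Because $qL_\Pi=0$, the map
$$L/q\to L/q^2,\qquad x\mapsto qx$$
induces zero on coinvariants. By the functoriality in (A), the class of $(qb_s)_{s\in S}$
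therefore maps to zero in $(L/q^2)_\Pi$. By the exactness in (A), there is a $1$-cocycle
$a:\Pi\to L/q^2$ such that $a|_{I_s}-qb_s$ is a coboundary for every $s$. Put
$$\tau'=(1+q^{n-1}a)\,\tilde\tau.$$
We may apply (C) with $(m,d)=(n-1,2)$ to $\tilde\tau$ and to $\theta_s$, since $n\geq 3$ and
both are congruent to $\rho$ modulo $q^2$. It shows that $\tau'$ is a representation with
determinant $\det\rho$, and that
$$\tau'|_{I_s}=\big(1+q^{n-1}(a|_{I_s}-qb_s)\big)\,\theta_s$$
is conjugate to $\theta_s$, hence to $\rho|_{I_s}$. Finally $\tau'\equiv\tau\bmod q^{n-1}$,
and in particular $\tau'\equiv\rho\bmod q^2$. So $\tau'$ is as required.

Repeating this step from $\tau_n=\tau$, we get admissible representations $\tau_i$ over
$\mathcal O/q^i$ for all $i\geq n$, with $\tau_{i+1}\equiv\tau_i\bmod q^{i-1}$. The
reductions $\tau_i\bmod q^{i-1}$ are compatible. Their limit is a continuous representation
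$\tau_\infty:\Pi\to\GL_r(\mathcal O)$ with $\det\tau_\infty=\det\rho$ and
$\tau_\infty\equiv\tau\bmod q^{n-1}$. For each $s\in S$, the sets
$$\{P\in\GL_r(\mathcal O)\;:\;\tau_\infty|_{I_s}\equiv P\,\rho|_{I_s}P^{-1}\bmod q^{i-1}\}
\qquad(i\geq n)$$
are nonempty, closed and decreasing. As $\GL_r(\mathcal O)$ is compact, they have a common
element. Hence $\tau_\infty$ is admissible. \qed

\section{Proof of Carayol's Lemma \ref{trace}}

Extend $\rho$ and the map $D(\sigma)=c(\sigma)\rho(\sigma)$ to linear maps
$E[\Pi]\to M_r(E)$ on the abstract group algebra. Then $\Tr\circ D=0$, and the cocycle
condition reads
$$D(uv)=D(u)\rho(v)+\rho(u)D(v).$$
Since $\rho$ is absolutely irreducible, $\rho:E[\Pi]\to M_r(E)$ is surjective by Burnside's
theorem. If $\rho(u)=0$, then $\Tr(D(u)\rho(v))=\Tr D(uv)=0$ for all $v$, and so $D(u)=0$.
Thus $D=\delta\circ\rho$ for an $E$-linear derivation $\delta$ of $M_r(E)$. Every such
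derivation is inner: we have $\delta(y)=xy-yx$ with $x=\sum_i\delta(e_{i1})e_{1i}$, where
$e_{i1}$ and $e_{1i}$ are matrix units. After subtracting a scalar from $x$, we may assume
$x\in L\otimes E$. Then
$$c(\sigma)=\delta(\rho(\sigma))\rho(\sigma)^{-1}=x-\sigma x$$
for all $\sigma\in\Pi$, so $c$ is a coboundary. \qed

\end{document}
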